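# Generating an exactly perfect quantum optical vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Gaussian operations and photon counting can deterministically generate two-mode vortex states whose ring in quadrature space is exactly the same for every topological charge $q$. For a ring of sharpness $\nu$, roughly the squared ratio of radius to width, of order $|q|+\sqrt\nu$ detected photons are necessary and sufficient. We also find the pure vortex states that are optimal for a given energy or a given number of detections. Finally, we prove that the Wigner negativity volume of every state of charge $q$ grows at least as $\sqrt{|q|}$.

## I. Introduction

Optical quantum information processing relies on parametric sources, linear optics, photon counters and feed-forward [1]. The first two produce only Gaussian states, and anything non-Gaussian has to be paid for with detected photons [2,3]. It is therefore natural to ask whether a given state can be made with these tools, and how many detections it takes.

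Quantum vortex states [4] are two-mode non-Gaussian states whose quadrature wave function winds $q$ times about the origin. Their quadrature distribution is a ring that grows with $q$. In classical optics this growth is suppressed in the perfect vortex beam [5,6]. Banerji, Singh, Banerjee and Bandyopadhyay [7] carried the idea over to quadrature space. Their perfect quantum optical vortex state (PQOVS) is the Fourier transform of a Bessel–Gauss vortex obtained from a pair coherent state.

Barral and Liñares [8] pointed out that a lens cannot perform this transform, and replaced it by propagation and squeezing. Pinnell *et al.* [9] computed how the radius of the same profile drifts with $q$, and found that retuning compensates the drift only up to a cutoff. Other proposals yield ordinary vortex states [10,11]. The existing construction is thus only approximately perfect, and it presupposes a non-Gaussian input. Reference [7] also left open how nonclassicality depends on $q$.

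In this article we remove both limitations and answer that question. Given any radius and any sharpness $\nu\ge1$, defined in Eq. (3), we construct a ring of that radius which is at least that sharp. For every integer $q$, our protocol turns the vacuum, with probability one, into a state with exactly this ring and exactly the charge $q$. The mean number $\bar N$ of detected photons satisfies

$$\sqrt{(|q|-1)^2+\pi^2\nu}-4\;<\;\bar N\;\le\;|q|+C\sqrt\nu ,\tag{1}$$

where $C$ is an absolute constant. The lower bound holds for every scheme built from Gaussian operations and photon counting.

The protocol borrows three ideas: waiting for a detection, as in adaptive absorption [12]; counting photons after a general Gaussian coupling [13]; and the repetition schedule of Heisenberg-limited phase estimation [14]. The lower bound rests on an extremal property of Laguerre zeros found by Battagliola and Peralta [15] in applied probability.

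Section II shows how to change the charge without changing the ring. Section III constructs thin rings and proves Eq. (1). Section IV treats the Wigner function, and Section V concludes.

## II. Generating an exactly perfect quantum vortex

Let $x=(a+a^\dagger)/\sqrt2$ and $y=(b+b^\dagger)/\sqrt2$ be quadratures of two modes, and write $z=x+iy=re^{i\theta}$. The ideal perfect vortex is a family

$$\psi_q(r,\theta)=f(r)\,e^{iq\theta}\tag{2}$$

with a single profile $f$. The charge $q$ is the eigenvalue of $xp_y-yp_x$, which is the photon-number difference of the circular modes $a_\pm=(a\mp ib)/\sqrt2$. A mixed state has charge $q$ if it is supported in this eigenspace. We call a family of states of definite charge *exactly perfect* if all its members have the same distribution of $(x,y)$.

We describe a ring by its radius $R$ and its sharpness $\nu$:

$$R^2=\langle r^2\rangle,\qquad \frac1\nu=\langle r^2\rangle\langle r^{-2}\rangle-1=\frac12\Big\langle\Big(\frac r{r'}-\frac{r'}r\Big)^2\Big\rangle .\tag{3}$$

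Here $r$ and $r'$ are independent samples. A thin ring with radial standard deviation $\Delta$ has $\nu\simeq R^2/4\Delta^2$. Squeezing both modes equally sets $R$ to any value and changes neither $\nu$ nor $q$.

Up to such a squeezing, the PQOVS and its radius are, for $q\ge0$ [7–9],

$$\psi\propto I_q(\sqrt2\alpha r)\,e^{-r^2/2}e^{iq\theta},\qquad R^2=1+q+\alpha^2+\alpha^2\frac{I_{q+1}(\alpha^2)}{I_q(\alpha^2)} .\tag{4}$$

This radius is unbounded in $q$. For large $\alpha$ and fixed $q\ge1$, the sharpness is $\nu\simeq\alpha^2$.

To keep the ring fixed we need the analogue of a spiral phase plate in quadrature space. Couple the signal to a vacuum ancilla $c$ by the Gaussian unitary $U_+=\exp[g(zc^\dagger-\bar zc)]$. Since $z=a_+^\dagger+a_-$, this combines down-conversion and beam splitting of equal strength. It commutes with $x$ and $y$ and leaves the ancilla in the coherent state of amplitude $gz$. Detecting $l$ photons in the ancilla therefore multiplies the wave function by

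$$M_l(z)=\frac{(gz)^l}{\sqrt{l!}}\,e^{-g^2r^2/2}\tag{5}$$

and raises the charge by $l$. The unitary $U_-$, with $z$ and $\bar z$ exchanged, lowers it by $l$.

Start from any state of known charge $q_0$, and use a fresh ancilla in each round. Apply $U_+$ while the charge is below the target $q$, apply $U_-$ while it is above, and stop when it equals $q$. We call this device the charge shifter.

A complete detection record $o$ multiplies the wave function by $M_o=|M_o(r)|e^{i(q-q_0)\theta}$. By Eq. (5), $|M_o(r)|^2$ is the probability of $o$ for a classical walk whose steps are independent Poisson variables of mean $\mu=g^2r^2$. We now show that this walk stops for every $r>0$.

Divide the walk into legs, each ending when the target is reached or passed. Regard the counts as arrivals of a Poisson process of rate $\mu$, with one round per unit time. Every leg ends almost surely. Its overshoot is the number of arrivals in what remains of the round after the arrival that reaches the target. The overshoot therefore has mean at most $\mu$, and it vanishes with probability at least $e^{-\mu}$, whatever happened before. The mean number of legs is at most $e^\mu$.

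It follows that $\sum_o|M_o(r)|^2=1$. **The shifter always delivers charge $q$, and its output, averaged over records, has exactly the quadrature distribution of its input.** This holds for every $g>0$ and every integer $q$. Each overshoot is counted once when it occurs and once when it is undone, so

$$\bar N\le|q-q_0|+2\big\langle g^2r^2e^{g^2r^2}\big\rangle .\tag{6}$$

For a ring with Gaussian tails the last term vanishes as $g\to0$, leaving one detection per unit of charge.

The price is some radial dephasing. As $g\to0$, rounds with several photons become negligible. Summing over the waiting time $T$ for one photon multiplies the density matrix by

$$\sum_{T\ge1}g^2z\bar z'\,e^{-Tg^2(r^2+r'^2)/2}\;\longrightarrow\;e^{i(\theta-\theta')}\,\frac{2rr'}{r^2+r'^2}.\tag{7}$$

The real factor equals $[1+\frac14(r/r'-r'/r)^2]^{-1/2}$. For a pure input, the fidelity of the output with the ideal state (2) is the mean of this factor raised to the power $|q-q_0|$. By Eq. (3) the fidelity is at least $1-|q-q_0|/4\nu$. For $\nu=225$, which corresponds to the value $\alpha=15$ used in Ref. [7], a shift by 20 has fidelity above $0.97$.

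The same couplings also generate pure perfect vortices, and these have the least possible energy. To identify them, put $\lambda=(\nu+1)/R^2$ and expand $\int|f'-(\nu/r-\lambda r)f|^2d^2r\ge0$. An integration by parts gives

$$\int|f'|^2d^2r\ge2\lambda(\nu+1)-\nu^2\langle r^{-2}\rangle-\lambda^2\langle r^2\rangle .$$

For fixed constants $\nu$ and $\lambda$ this inequality is linear in the state, so it extends to mixtures. For a state of radius $R$ and sharpness $\nu$ we have $\langle r^{-2}\rangle=(\nu+1)/\nu R^2$, and the right side equals $(\nu+1)/R^2$. The mean photon number $\bar n$ of the signal obeys $2(\bar n+1)=R^2+\int|f'|^2d^2r+q^2\langle r^{-2}\rangle$. Hence

$$\bar n+1\ge\frac{R^2}2+\frac{(\nu+1)(\nu+q^2)}{2\nu R^2},\tag{8}$$

with equality only for

$$\psi_q\propto r^\nu e^{-(\nu+1)r^2/2R^2}\,e^{iq\theta}.\tag{9}$$

This profile, known classically from hypergeometric-Gaussian beams [16], does not contain $q$. The states of least energy with a given radius and sharpness are thus automatically exactly perfect. Equation (8) also shows that a fixed ring needs an energy growing as $q^2$, which is the counterpart of the aperture limit discussed in Ref. [9].

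Let $\nu=N$ be an integer and $q\in\{-N,-N+2,\dots,N\}$. Starting from the vacuum, apply $U_+$ until $k=(N+q)/2$ photons are detected, and then $U_-$ until $j=(N-q)/2$ more are detected. Neither leg overshoots with probability at least $\langle e^{-2g^2r^2}\rangle=1/(1+2g^2)$. In that case the state after $T$ rounds in all is proportional to $z^k\bar z^je^{-(1+Tg^2)r^2/2}$. Since $T$ is known, a final squeezing gives Eq. (9) exactly. The success probability is arbitrarily close to one for small $g$.

## III. Generating a thin ring from few detections

The states (9) cost $\nu$ detections. We now reduce the cost to $O(\sqrt\nu)$ by using squeezed ancillas, and then prove that it cannot be reduced further.

A round of strength $\kappa\ge1$ uses two ancilla modes with quadratures $X$ and $Y$. They are prepared in the squeezed vacuum $\propto e^{-\kappa|Z|^2/2}$, where $Z=X+iY$. The Gaussian gate $\exp[-ig(xp_X+yp_Y)]$ shifts $Z$ by $gz$. We take $g=(\kappa+v)\sqrt{2/\kappa}$, with $v$ drawn uniformly from $[0,1/10]$ in each round, and count the photons $(k,j)$ in the two circular ancilla modes.

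The corresponding Fock state is a real radial function times $e^{i(k-j)\arg Z}$. By rotation and reflection symmetry, the outcome multiplies the signal wave function by

$$e^{i(j-k)\theta}A_{kj}(\rho),\qquad\rho=(\kappa+v)r,\tag{10}$$

where $A_{kj}$ is smooth and real. The charge changes by a known amount. The mean count at a given $r$ is $g^2r^2/2+(\kappa+\kappa^{-1})/2-1$, which is at most $\kappa(2r^2+1)$.

Completeness of the Fock basis and the overlap of two shifted Gaussians give the first of the identities

$$\sum_{k,j}A_{kj}(\rho)A_{kj}(\rho')=e^{-(\rho-\rho')^2/2},\qquad\sum_{k,j}A_{kj}'^{\,2}=1,\qquad\sum_{k,j}A_{kj}''^{\,2}=3 .\tag{11}$$

The other two follow by differentiation.

The ability of a round to distinguish $r$ from $r'$ is measured by the overlap $\beta_\kappa(r,r')=\mathbb E_v\sum_{k,j}|A_{kj}(\rho)A_{kj}(\rho')|$, which never exceeds one. We claim that

$$\beta_\kappa(r,r')\le1-\frac{d^2}6\qquad\text{if}\quad\tfrac12\le r<r'\le2\quad\text{and}\quad d=\kappa(r'-r)\le\tfrac1{200}.\tag{12}$$

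For every $v$, both $\rho$ and $\rho'$ lie in $J=[\kappa r,(\kappa+0.1)r']$. We have $|J|\le0.3$ and $d\le\rho'-\rho\le1.1d$. Taking absolute values changes the first sum in Eq. (11) only through terms that change sign between $\rho$ and $\rho'$. Each such term adds

$$2|A(\rho)A(\rho')|\le\tfrac12[A(\rho')-A(\rho)]^2\le0.605\,d^2\max_JA'^2 .$$

There are two cases.

(i) If $A'$ vanishes somewhere in $J$, then $\max_JA'^2\le|J|\int_JA''^2$. By Eq. (11) these maxima sum to at most $3|J|^2\le0.27$.

(ii) Otherwise $A$ has at most one zero in $J$. Since $\rho$ is uniform on an interval of length at least $1/20$, this zero lies between $\rho$ and $\rho'$ with probability at most $22d$. Also $\max_JA'^2\le|J|^{-1}\int_JA'^2+2\int_J|A'A''|$, and these maxima sum to at most $1+2\sqrt3|J|\le2.04$.

Together the two cases give $\beta_\kappa\le e^{-d^2/2}+0.605\,d^2(0.27+45d)$, which implies Eq. (12).

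The full protocol is as follows. Let $K=2^H\ge4$, and fix an integer $B$, independent of $K$, with $(1-400^{-2}/6)^B\le1/16$. Prepare the state (9) with $\nu=q=K$ and $R=1$. Then, for each $h=0,\dots,H-1$, perform $B(H-h)$ rounds of strength $\kappa=2^h$. The rounds preserve the distribution of $r$ on average, and $\sum_h(H-h)2^h\le2K$. The mean total count is therefore $O(K)$.

Let $A_o(r)$ be the product of the real amplitudes in a record $o$. Sums over $o$ include the average over all the $v$. The total overlap $\beta(r,r')=\sum_o|A_o(r)A_o(r')|$ is the product of the overlaps of the single rounds.

Suppose that $r$ and $r'$ lie within $1/400$ of $1$ and that $K|r-r'|\ge1$. Then some $h<H$ satisfies $1/400<2^h|r-r'|\le1/200$. By Eq. (12), the rounds of that strength alone give $\beta\le16^{-(H-h)}=(2^h/K)^4$. Throughout this window, therefore,

$$\beta(r,r')\le\min\{1,\,(K|r-r'|)^{-4}\}.\tag{13}$$

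We now convert this into a bound on the sharpness. Let $F=\sqrt{2\pi r}\,f$ be the initial radial amplitude, so that $\int F^2dr=1$. After a record of probability $P_o$ the amplitude is $F_o=FA_o/\sqrt{P_o}$. Equation (3) gives

$$\frac1{\nu_o}\le S_oD_o,\qquad S_o=\max_rF_o^2,\qquad D_o=\frac12\iint\Big(\frac r{r'}-\frac{r'}r\Big)^2|F_o(r)F_o(r')|\,dr\,dr' .\tag{14}$$

Since $F_o$ vanishes at both ends of the half line, $S_o\le\int|F_oF_o'|\,dr\le\|F_o'\|$. When $\|F_o'\|^2$ is averaged over records, the cross terms drop out because $\sum_{k,j}A_{kj}A'_{kj}=0$. The initial state has $\|F'\|^2\le\int|f'|^2d^2r=K+1$. Equation (11) then gives

$$\mathbb E\,S_o^2\le K+1+\sum_{h<H}B(H-h)(2^h+0.1)^2=O(K^2).\tag{15}$$

For the second factor we have

$$\mathbb E\,D_o=\frac12\iint\Big(\frac r{r'}-\frac{r'}r\Big)^2F(r)F(r')\,\beta(r,r')\,dr\,dr'=O(K^{-3}).\tag{16}$$

To verify this estimate, note that Stirling's formula gives $F^2\le\sqrt{K+1}\,r^{-1}(r^2e^{1-r^2})^{K+1}$. The region where $r$ or $r'$ leaves the window is therefore exponentially small in $K$. Inside the window put $t=r'-r$. There $(r/r'-r'/r)^2\le5t^2$ and $\int F(r)F(r+t)\,dr\le1$. By Eq. (13) the contribution is at most $\frac52\int t^2\min\{1,(Kt)^{-4}\}\,dt=O(K^{-3})$.

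By Markov's inequality, $S_o$ and $D_o$ are both at most four times their means with probability at least $1/2$. With at least this probability, then, $\nu_o\ge c_0K^2$ for an absolute constant $c_0>0$. The value of $\nu_o$ can be computed from the record, so we repeat the attempt until this happens, and then squeeze the state to radius $R$. The mean count, including failed attempts, is still $O(K)$. All accepted states have the same radius, so their mixture also has sharpness at least $c_0K^2$.

Nothing so far depends on the target charge. We finish by applying the shifter, which takes the known charge $q_0$ to $q$ and leaves the ring unchanged. The value $|q_0|$ is at most the number of photons already detected, and we choose the shifter's $g$ so that the last term of Eq. (6) is at most one. The total mean count is $|q|+O(K)$. Taking $K$ of order $\sqrt{\nu/c_0}$ proves the upper bound in Eq. (1).

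For the lower bound, consider any scheme that starts from Gaussian states and uses Gaussian unitaries, Gaussian measurements, photon counting, discarding of modes, feed-forward and postselection. Let $\bar N$ be the mean number of photons absorbed by its counters in the accepted runs.

Discarding a mode is equivalent to measuring it by heterodyne detection and ignoring the result. The output is therefore a mixture of pure states, each of which is a polynomial times a Gaussian. Gaussian steps do not raise the degree of the polynomial, and projecting on $\langle l|\propto\langle0|c^l$ raises it by at most $l$. This degree, known as the stellar rank [3], is thus at most the number of detected photons.

If the output has charge $q$, so do its pure components. For such a component, the ratio of the rotated Gaussian factor to the original one is both a rational function and the exponential of a polynomial. It is therefore constant, and the Gaussian is rotation invariant. For $q\ge1$ this leaves

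$$\psi=z^qP(r^2)\,e^{-\gamma r^2/2},\qquad\deg P\le m,\qquad N=q+2m,\tag{17}$$

where $N$ bounds the degree. Negative $q$ follows by reflection. For $q=0$, a nonzero $\nu$ requires $P(0)=0$, which gives the same rings as $q=2$.

After rescaling, $s=r^2$ has density proportional to $s^q|P(s)|^2e^{-s}$. Then $1/\nu$ is the squared coefficient of variation of the density proportional to $s^{q-1}|P|^2e^{-s}$. Its minimum over $P$ was found in Ref. [15] by Gauss quadrature. In our notation the result is

$$\nu_{\max}(N,q)=\frac1{\sinh^2(\delta/2)},\qquad\delta=\min_j\ln\frac{s_{j+1}}{s_j},\tag{18}$$

where $s_1<s_2<\cdots$ are the zeros of the Laguerre polynomial $L=L^{(q-1)}_{m+2}$. We include a short proof for completeness.

The Gauss rule with these nodes is exact up to degree $2m+3$, and its weights are proportional to $1/[s_jL'(s_j)^2]$ [17]. Hence $\langle s^k\rangle\propto\sum_js_j^k|u_j|^2$ for $k=0,\pm1$, where $u_j=P(s_j)/L'(s_j)$. The $u_j$ are the residues of $P/L=O(s^{-2})$, so $\sum_ju_j=0$. Since $\sqrt{1+1/\nu}=\min_\tau\langle\cosh(\ln s-\tau)\rangle$, we must show for every real $\tau$ that

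$$\sum_jc_j|u_j|^2\ge0,\qquad c_j=\cosh(\ln s_j-\tau)-\cosh(\delta/2).$$

At most one $c_j$ is negative, and if none is there is nothing to prove. Otherwise let $j_0$ be its index and put $t=\ln s_{j_0}-\tau$, so that $|t|<\delta/2$. The other nodes satisfy $|\ln s_{j_0+j}-\tau|\ge|t+j\delta|>\delta/2$. Therefore

$$\sum_j\frac1{c_j}\le\sum_{j\in\mathbb Z}\frac1{\cosh(t+j\delta)-\cosh(\delta/2)}=\sum_{j\in\mathbb Z}\frac{\coth t_j-\coth t_{j+1}}{2\sinh(\delta/2)}=-\frac1{\sinh(\delta/2)},\tag{19}$$

where $t_j=(t+j\delta)/2-\delta/4$. Thus $\sum_{j\ne j_0}1/c_j<1/|c_{j_0}|$. The Cauchy–Schwarz inequality applied to $u_{j_0}=-\sum_{j\ne j_0}u_j$ gives $|c_{j_0}||u_{j_0}|^2\le\sum_{j\ne j_0}c_j|u_j|^2$, as required. The value (18) is attained by $P=L/[(s-s_j)(s-s_{j+1})]$ for the pair that defines $\delta$, since then $u_j=-u_{j+1}$ and all other residues vanish.

To estimate $\delta$, note that $\phi=s^{(q-1)/2}e^{-s/2}L(s)$, as a function of $\ln s$, satisfies

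$$\phi''+V\phi=0,\qquad V=\frac{\Omega^2-(s-N-4)^2}4,\qquad\Omega^2=(N+4)^2-(|q|-1)^2 .\tag{20}$$

Since $V\le\Omega^2/4$, Sturm's comparison theorem gives $\delta\ge2\pi/\Omega$. Every pure component thus has $\sqrt{1+1/\nu}\ge\cosh(\pi/\Omega)$.

The quantity $\sqrt{1+1/\nu}=\sqrt{\langle r^2\rangle\langle r^{-2}\rangle}$ is concave in the state. The function $\cosh(\pi/\Omega)$ is decreasing and convex in $N$, because $\Omega$ is increasing and concave. Jensen's inequality then gives, for the whole output,

$$\nu\le\frac1{\sinh^2[\pi/\Omega(\bar N)]}<\frac{(\bar N+4)^2-(|q|-1)^2}{\pi^2}.\tag{21}$$

This is the lower bound in Eq. (1).

The constant $\pi^2$ cannot be improved. We have $\Omega^2\ge(2m+5)(N+4)$, so $V=\frac14\Omega^2[1-O(m^{-2})]$ whenever $\ln s$ is within $4\pi/\Omega$ of $\ln(N+4)$. For large $m$, Sturm's theorem places two consecutive zeros in this interval, at distance $(2\pi/\Omega)[1+O(m^{-2})]$. Hence $\nu_{\max}=(\Omega^2/\pi^2)[1-O(m^{-2})]$, uniformly in $q$.

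The optimum is reached by a pure, exactly perfect family. Fix a largest charge $Q\ge1$, and let $s_j,s_{j+1}$ be the consecutive zeros of $L^{(Q-1)}_{m+2}$ with the smallest ratio. For $q=-Q,-Q+2,\dots,Q$ define

$$\psi_q\propto\frac{r^Q\,L^{(Q-1)}_{m+2}(r^2)}{(r^2-s_j)(r^2-s_{j+1})}\,e^{-r^2/2}\,e^{iq\theta}.\tag{22}$$

These states can be heralded with $N=Q+2m$ detections. The factor $r^Qe^{iq\theta}=z^{(Q+q)/2}\bar z^{(Q-q)/2}$ comes from Eq. (5) and costs $Q$ of them. Each of the $m$ remaining zeros $s$ comes from the outcome $(1,1)$ of a squeezed round with $g^2=(\kappa^2-1)/\kappa^2s$. Indeed, the Gaussian integral against $(|Z|^2-1)e^{-|Z|^2/2}$ gives

$$A_{11}\propto(r^2-s)\,e^{-(\kappa-1)r^2/2\kappa s}.$$

For weak couplings and $\kappa$ near one, the accumulated Gaussian factors are broader than $e^{-r^2/2}$. A squeezed vacuum input supplies the rest of the envelope. By Eq. (18), no exactly perfect family that contains the charge $Q$ and uses at most $N$ detections is sharper.

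For example, take $Q=20$ and $N=50$. Then $V>625$ for $47\le s\le61$, and $\ln(61/47)>2\pi/25$. Sturm's theorem gives $\delta\le\pi/25$, so $\nu>252$. Fifty detections thus give all even charges up to $\pm20$ a common ring that is sharper than the $\alpha=15$ ring of Ref. [7]. The state (4) is not of the form (17), so no finite number of detections produces it exactly.

The restriction to one parity is unavoidable for pure states. By Eq. (17), the order to which $|\psi|^2$ vanishes at $r^2=0$ has the parity of $q$. A common ring for consecutive charges therefore requires mixed states, such as those delivered by the shifter.

## IV. Wigner function of the vortex states

With $p=p_x+ip_y$, the Wigner function of a two-mode state $\varrho$ and its negativity volume [18] are

$$W=\frac1{\pi^2}\int\varrho(z+\xi,z-\xi)\,e^{-i(\bar p\xi+p\bar\xi)}d^2\xi,\qquad n(W)=\int|W|\,d^2z\,d^2p-1 .\tag{23}$$

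Consider first the states $z^k\bar z^je^{-r^2/2}/\sqrt{\pi N!}$ of Eq. (9), with $N=k+j$. Completing the square turns the integrand into $e^{-r^2-|p|^2-|\xi|^2}G(\xi)\overline{G(-\xi)}/\pi N!$, where $G(\xi)=(z-ip+\xi)^k(z+ip-\xi)^j$. Integrating term by term gives

$$W=\frac{e^{-r^2-|p|^2}}{\pi^2N!}\sum_{l=0}^N\frac{(-1)^l}{l!}\,\big|G^{(l)}(0)\big|^2 .\tag{24}$$

Reference [7] evaluated the negativity of the PQOVS on a two-dimensional slice, and reported a maximum at $q=2$ followed by a decay. The full volume behaves differently, and it can be bounded without knowing the radial profile.

Let $\varrho$ be any state of charge $q\ge1$; negative charges follow by reflection. We may assume that $W$ is integrable, since otherwise $n(W)$ is infinite. We compute the marginal of $W$ in the variable $\ell=xp_y-yp_x$.

Averaging $\varrho$ over a smooth, narrow distribution of equal squeezings of the two modes changes neither the charge nor this marginal. It makes the density matrix continuous away from the origin, so we may assume continuity. Fourier inversion of Eq. (23) then gives

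$$\int We^{it\ell}\,d^2p=\varrho\big((1+it/2)z,\,(1-it/2)z\big).$$

The two arguments have the same modulus, $r\sqrt{1+t^2/4}$. Because the charge is $q$, the right side is the quadrature density at that radius times the phase $[(1+it/2)/(1-it/2)]^q$. Integration over $z$ removes the profile altogether:

$$\int We^{it\ell}\,d^2z\,d^2p=\frac{(1+it/2)^{q-1}}{(1-it/2)^{q+1}} .\tag{25}$$

This is the mean of $(1+it/2)^k/(1-it/2)^{k+1}$ over $k=q-1$ and $k=q$. Each term is the Fourier transform of $2(-1)^ke^{-2\ell}L_k(4\ell)$ on $\ell>0$. Every state of charge $q$ therefore has the same marginal,

$$w_q(\ell)=(-1)^{q-1}\,\frac{4\ell}q\,e^{-2\ell}L^{(1)}_{q-1}(4\ell),\qquad\ell>0 .\tag{26}$$

It is the planar counterpart of the sinc profile known for a rotor [19].

Taking a marginal cannot increase the integral of the modulus, so $n(W)\ge\int|w_q|\,d\ell-1$. For $q=2$ this gives $n(W)\ge6/e-2$. For large $q$ put $\ell=q\cos^2\varphi$. The Plancherel–Rotach formula (Theorem 8.22.8 of Ref. [17]) gives, uniformly on compact subsets of $0<\varphi<\pi/2$,

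$$|w_q|=\sqrt{\frac{2\cot\varphi}{\pi q}}\,\Big\{\big|\sin[q(\sin2\varphi-2\varphi)+3\pi/4]\big|+o(1)\Big\}.$$

The phase has no stationary point there, so the oscillating factor averages to $2/\pi$. Using $\int_0^{\pi/2}\sqrt{\cot\varphi}\,\sin2\varphi\,d\varphi=\pi/(2\sqrt2)$, we obtain

$$n(W)\ge\big(1-o(1)\big)\sqrt{|q|/\pi},\tag{27}$$

uniformly over all pure and mixed states of charge $q$. In particular, the negativity volume of the PQOVS diverges with its order, however $\alpha$ is chosen.

The exponent is optimal. For the Fock state with $q$ photons in the mode $a_+$, we have $\int|W|=\frac12\int_0^\infty e^{-s/2}|L_q(s)|\,ds$. The density $e^{-s}L_q^2$ has mean $2q+1$ and variance $\sigma^2=q^2+(q+1)^2$. The Cauchy–Schwarz inequality with the weight $\sigma^2+(s-2q-1)^2$ gives $\int|W|\le\sqrt{\pi\sigma/2}<\frac32\sqrt{q+1}$.

## V. Conclusion

We have shown that a quantum vortex can be exactly perfect. A Gaussian coupling monitored by a photon counter changes the charge by any amount, with certainty, and leaves the quadrature distribution untouched. Combined with rounds that use squeezed ancillas, it generates perfect vortices from the vacuum with $|q|+O(\sqrt\nu)$ detections, which is optimal up to a constant factor. The pure families (9) and (22) attain the exact limits set by energy and by the number of detections. The charge alone forces a negativity volume of order $\sqrt{|q|}$.

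Our protocols assume lossless gates and ideal counters. The constant $C$ obtained from the proof is very large, so the upper bound in Eq. (1) establishes a scaling law and is not yet a practical design. The states (22) reach the optimal constant, but we have shown only that their heralding probability is positive. Whether that constant can be approached deterministically, and how loss affects the charge shifter, remain open.
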